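\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}{Construction}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\aut}{aut}

\title{Perfect shuffling with $o(n^2)$ lazy transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lazy transposition swaps two prescribed points with a prescribed probability. Let $U(n)$ be the least number of independent lazy transpositions whose product is exactly uniform on $S_n$. Groenland, Johnston, Radcliffe and Scott proved that $U(n)\le \frac23\binom n2+O(n\log n)$ and conjectured that $U(n)=o(n^2)$. We prove their conjecture in the stronger form $U(n)=O(n^2/(\log n)^A)$ for every fixed $A$. We obtain corresponding bounds for partial shuffles and for star transpositions.
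\end{abstract}

\section{Introduction}

The \emph{lazy transposition} $(x,y,p)$ is the random element of $S_n$ which exchanges $x$ and $y$ with probability $p$ and otherwise does nothing. A sequence of independent lazy transpositions is a \emph{transposition shuffle} if its product is uniform on $S_n$, and $U(n)$ denotes the length of a shortest one. Fitzsimons \cite{stack} and Angel and Holroyd \cite{AH} asked whether the elementary bound $U(n)\le\binom n2$ is sharp. Groenland, Johnston, Radcliffe and Scott \cite{GJRS} showed that it is not, by proving
\[U(n)\le \frac23\binom n2+O(n\log n).\]
We know of no later improvement to this bound. The same authors predicted that even its order of magnitude is wrong.

\begin{conjecture}[\cite{GJRS}]\label{conj}
$U(n)=o(n^2)$.
\end{conjecture}

Our main result confirms this, with a saving larger than any power of the logarithm.

\begin{theorem}\label{thm:main}
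For every $A>0$ there is a constant $C_A$ such that, for all $n\ge2$,
\[U(n)\le C_A\frac{n^2}{(\log n)^A}.\]
\end{theorem}

Following \cite{GJRS}, we picture transpositions as moving counters between positions. A \emph{$(t,n)$-shuffle} is a sequence of independent lazy transpositions which sends the counters in positions $1,\dots,t$ to a uniformly random $t$-tuple of distinct positions in $[n]$. Its minimum length is $U_t(n)$, so that $U(n)=U_n(n)$. For fixed $t$, the bound in \cite{GJRS} is $U_t(n)\le\lceil 2t/3\rceil n+O_t(\log n)$. We show that the coefficient of $n$ is in fact sublinear in $t$. Theorem~\ref{thm:main} is the case $t=n$ of the following.

\begin{theorem}\label{thm:tn}
For every $A>0$ there is a constant $C_A$ such that, for all $2\le t\le n$,
\[U_t(n)\le C_A\frac{tn}{(\log t)^A}.\]
\end{theorem}

Counting outcomes gives $U(n)\ge\log_2 n!$, and nearly linear lengths are known to suffice for weaker kinds of uniformity. Czumaj \cite{Cz} achieved polynomially small total variation error with $O(n\log n)$ lazy transpositions. Janzer, Johnson and Leader \cite{JJL} made the image of every pair exactly uniform with $O(n\log^2n)$ of them, and also proved that $U_2(n)=2n-3$. Exact mixing in other finite groups is studied in \cite{ABGV}.

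Let $\widetilde U_t(n)$ be the analogue of $U_t(n)$ in which only the \emph{star transpositions} $(1,\cdot)$ are allowed. It was shown in \cite{GJRS} that $\widetilde U_n(n)\le\frac78\binom n2+O(n\log n)$. As observed there, $(x,y,p)$ can be simulated by $(1,x,1),(1,y,p),(1,x,1)$, so Theorem~\ref{thm:tn} carries over at once.

\begin{corollary}
For every $A>0$ and all $2\le t\le n$, we have $\widetilde U_t(n)\le 3C_A\,tn/(\log t)^A$.
\end{corollary}

Our starting point is the idea behind \cite[Construction~1]{GJRS}: if one part of a shuffle averages over a group of symmetries, then the other part only has to give each orbit the right probability. The group used there is the automorphism group of a rooted tree of height two. We use trees of large degree and height $O(\log b)$, and show that $b$ counters can be sampled exactly while destroying very little of the symmetry. The cost of creating the symmetry can then be shared between many samples.

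Section~\ref{sec:prelim} collects the basic operations. In Section~\ref{sec:constr} we give the shuffle and prove Theorem~\ref{thm:tn}, assuming a result on sampling from trees (Theorem~\ref{thm:lean}). That result is proved in Section~\ref{sec:lean}, and Section~\ref{sec:open} contains some open problems.

\section{Preliminaries}\label{sec:prelim}

It is convenient to run time backwards. A \emph{selector} on a finite set $\Omega$ of positions is a sequence of independent lazy transpositions of $\Omega$, together with a list of distinct \emph{output} positions. Place a counter on every position. The \emph{selected tuple} lists the starting positions of the counters which finish in the outputs, and the \emph{selected set} is its set of entries. Tuples of positions, counters or labels always have distinct entries. Reversing a sequence of transpositions inverts its product, so $U_t(n)$ is the least length of a selector on $n$ positions which selects a uniform $t$-tuple.

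The first two lemmas are versions of the sweeping and divide and conquer constructions of \cite{stack,AH}.

\begin{lemma}\label{lem:sweep}
Every probability distribution on $m$ positions can be selected by a selector on those positions with one output and length at most $m-1$. Consequently $U_t(n)\le tn$.
\end{lemma}

\begin{proof}
We may assume that the probabilities $p_1,\dots,p_m$ are positive. Use $(1,i,p_i/(p_1+\dots+p_i))$ for $i=2,\dots,m$, with output $1$. For the second claim, select uniformly $t$ times, each time omitting the earlier outputs.
\end{proof}

From now on $b\ge2$ is a fixed integer, and selectors have $b$ outputs unless we say otherwise.

\begin{lemma}\label{lem:merge}
Let $n_1,n_2\ge b$, and let $Y_1,Y_2$ be disjoint sets of $b$ positions. There is a selector on $Y_1\cup Y_2$ of length at most $3b^2$, called a \emph{merge}, with the following properties.
\begin{enumerate}[label=(\roman*)]
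\item The law of the tuple of counters in its outputs depends only on the set of counters starting in $Y_1$ and the set starting in $Y_2$.
\item If these are independent uniform $b$-subsets of disjoint sets $C_1,C_2$ of sizes $n_1,n_2$, then the outputs receive a uniform $b$-tuple from $C_1\cup C_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
First shuffle $Y_1$ and $Y_2$ separately, which ensures (i). Then perform steps $a=1,\dots,b$. Before step $a$, the earlier steps have used the first $a-1$ positions of each $Y_i$. Of these positions, $a-1$ are outputs and $a-1$ hold rejected counters. Put $m=n_1+n_2-a+1$. Using Lemma~\ref{lem:sweep}, choose for the next output the $a$th counter of $Y_i$ with probability $(n_i-a+1)/m$, and each rejected counter with probability $1/m$.

In the situation of (ii), given the earlier steps, the $a$th counter of $Y_i$ is uniform among the $n_i-a+1$ unseen members of $C_i$. So every member of $C_1\cup C_2$ which has not been output is chosen with probability $1/m$.
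\end{proof}

Write $(x)_a=x(x-1)\cdots(x-a+1)$. The \emph{density} of a random $b$-subset $B$ of $\Omega$ is the function
\[f(X)=\frac{(|\Omega|)_{|X|}}{(b)_{|X|}}\,\PP(X\subseteq B)\qquad(X\subseteq\Omega,\ |X|\le b).\]
Thus $B$ is uniform if and only if $f\equiv1$. Call a real function $f$ on these sets \emph{consistent} if $f(\emptyset)=1$ and, whenever $|X|<b$, the value $f(X)$ is the mean of $f(X\cup\{x\})$ over $x\in\Omega\setminus X$. Densities are consistent. A consistent function is determined by its values on $b$-sets, and those values have mean $1$.

\begin{lemma}\label{lem:product}
Let $\Omega_1,\dots,\Omega_m$ be disjoint sets of size at least $b$, and let $f_j$ be consistent on $\Omega_j$. Then $f(X)=\prod_jf_j(X\cap\Omega_j)$ is consistent on $\bigcup_j\Omega_j$. If each $f_j$ is the density of the set selected by a selector on $\Omega_j$, then these selectors followed by $m-1$ merges select a set with density $f$.
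\end{lemma}

\begin{proof}
For the first claim, average $f(X\cup\{x\})$ over each $\Omega_j\setminus X$ separately. For the second, we may take $m=2$. Let $B_1,B_2$ be the selected sets, and let $B$ be the result of merging them with $n_j=|\Omega_j|$. Put $X_j=X\cap\Omega_j$. By Lemma~\ref{lem:merge}(i),
\[\PP(X\subseteq B)=\rho(|X_1|,|X_2|)\,\PP(X_1\subseteq B_1)\,\PP(X_2\subseteq B_2),\]
where $\rho$ depends only on the merge. By Lemma~\ref{lem:merge}(ii), the same identity holds with all three random sets uniform. Divide the first identity by the second.
\end{proof}

We regard $[q]^h$ as the set of leaves of the rooted tree whose vertices are the words of length at most $h$ over $[q]$. A word of length $k$ has \emph{height} $h-k$. Let $G_h(q)$ be the automorphism group of this rooted tree. The $q$ subtrees of height $h-1$ are its \emph{branches}. For $X\subseteq[q]^h$, we write $X_j\subseteq[q]^{h-1}$ for the part of $X$ in branch $j$.

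An \emph{arrangement} is a map $\pi$ which records the counter in each position. The next lemma iterates the last two stages of \cite[Construction~1]{GJRS}, in reverse order.

\begin{lemma}\label{lem:sym}
There is a sequence of $hq^{h-1}U(q)$ lazy transpositions of $[q]^h$ such that, from any fixed initial arrangement, the final arrangement $\pi$ has the same law as $\pi\circ g$ for every $g\in G_h(q)$.
\end{lemma}

\begin{proof}
We use induction on $h$, the case $h=0$ being trivial. Shuffle $\{xu:x\in[q]\}$ for each $u\in[q]^{h-1}$. The law of the arrangement is now invariant under permutations of the first letter. Then apply independent copies of the sequence for $h-1$ to the branches. This treats all branches alike, so it keeps that invariance, and it adds invariance under the automorphisms of each branch. Together these symmetries generate $G_h(q)$.
\end{proof}

\section{A construction from shrinking trees}\label{sec:constr}

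If a selector on $[q]^h$ selects the set $B$, its \emph{profile} is the density of $gB$, where $g$ is an independent uniform element of $G_h(q)$. Applied to an arrangement produced by Lemma~\ref{lem:sym}, a selector whose profile is identically $1$ extracts a uniform set of counters. We want it to leave enough symmetry behind for this to be repeated.

The \emph{core} of $[q]^h$ is $[q-1]^h$. Each $g\in G_h(q-1)$ extends to an element of $G_h(q)$ by the rule $g(u\,q\,v)=g(u)\,q\,v$, where the word $u$ does not contain the letter $q$. In this way we regard $G_h(q-1)$ as a subgroup of $G_h(q)$.

Asymptotic notation will refer to $q\to\infty$ with $b$ and the height fixed. A selector on $[q]^h$, defined for all sufficiently large $q$, is \emph{lean} if
\begin{itemize}
\item its length is $O(q^{h-1})$;
\item its transpositions and outputs avoid the core; and
\item the law of its selected set is invariant under $G_h(q-1)$.
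\end{itemize}

\begin{theorem}\label{thm:lean}
Let $r\ge1$, $b=2^r$ and $D=4r+3$. There is a lean selector on $[q]^D$ with $b$ outputs whose profile is identically $1$.
\end{theorem}

What matters is that $b$ is exponential in $D$. We postpone the proof to Section~\ref{sec:lean} and first build the shuffle.

\begin{construction}\label{constr}
Let $b$ and $D$ be as in Theorem~\ref{thm:lean}, let $q$ be sufficiently large, and let $q^{D+1}\le t\le n$. Put $\ell=\lfloor q/(2D)\rfloor$. We maintain a deterministic partition of the $n$ positions into a list of \emph{finished} positions, a \emph{pool}, and some \emph{blocks}, numbered from oldest to newest. Each block is identified with $[p]^D$ for some $q-\ell\le p\le q$. Initially every position is in the pool. Perform $\lfloor t/b\rfloor$ rounds, each with four stages.
\begin{enumerate}
\item While the pool has at least $q^D+b$ positions, form a new block $[q]^D$ from $q^D$ of them and apply Lemma~\ref{lem:sym} to it.
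\item Select a uniform $b$-tuple from the pool by Lemma~\ref{lem:sweep}. Apply the selector of Theorem~\ref{thm:lean} to every block.
\item Merge the outputs of the pool with those of the newest block, merge the result with the outputs of the next newest block, and so on. In each merge, $n_1$ is the size of the block, and $n_2$ is the total size of the pool and the newer blocks. Append the final $b$ outputs to the finished list.
\item Replace each block by its core, moving its other unfinished positions to the pool. Return to the pool every block which has now taken part in $\ell$ rounds.
\end{enumerate}
After the last round, use Lemma~\ref{lem:sweep} to select a uniform tuple of length $t-b\lfloor t/b\rfloor$ from the unfinished positions, and append its outputs to the finished list. This list gives the $t$ outputs of the construction.
\end{construction}

The pool always has at least $b$ positions in stage 2. Indeed, stage 1 does not reduce it below $b$. A round with a block does not shrink it in stages 2--4, since a block has at least $b$ positions outside its core. After a round without blocks, the pool contains every unfinished position.

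\begin{theorem}\label{thm:constr}
Construction~\ref{constr} selects a uniform $t$-tuple. Consequently, for sufficiently large $q$ and $q^{D+1}\le t\le n$,
\begin{equation}\label{eq:rec}
\frac{U_t(n)}{tn}\le\frac{8D^2}{b}\cdot\frac{U(q)}{q^2}+O\left(\frac1q\right),
\end{equation}
where the implied constant depends only on $r$.
\end{theorem}

\begin{proof}
Let $F$ be the tuple of counters in the finished positions, and let $\pi_1,\dots,\pi_m$ be the arrangements on the current blocks. We maintain the following property.
\begin{enumerate}
\item[$(*)$] For each $k$ and each automorphism $g$ of block $k$, the law of $(F,\pi_1,\dots,\pi_k)$ is unchanged when $\pi_k$ is replaced by $\pi_k\circ g$.
\end{enumerate}
The condition on block $k$ does not involve the newer blocks, which may be correlated with it. By Lemma~\ref{lem:sym}, $(*)$ is preserved when a new block is created. It is also preserved when a block is returned to the pool, since we then pass to marginal laws.

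Suppose that $(*)$ holds at the start of stage 2. Let $B_k$ be the set of positions selected in block $k$, and let $C_k$ be the set of unfinished counters outside blocks $1,\dots,k$. Let $R_m$ be the set of counters selected from the pool, and let $R_{k-1}$ be the set obtained by merging $\pi_k(B_k)$ with $R_k$.

We claim that, given $(F,\pi_1,\dots,\pi_k)$, the set $R_k$ is a uniform $b$-subset of $C_k$. This is clear for $k=m$. Assume it for some $k\ge1$, and condition on $(F,\pi_1,\dots,\pi_{k-1},C_k)$. Then $R_k$ is uniform and independent of $(\pi_k,B_k)$. By $(*)$, the conditional law of $\pi_k$ is invariant under the automorphisms of its block. Since $B_k$ is independent of $\pi_k$ and has profile $1$, the set $\pi_k(B_k)$ is uniform in $C_{k-1}\setminus C_k$. Lemma~\ref{lem:merge}(ii) gives the claim for $k-1$. At the last merge it shows that, given $F$, the newly finished counters form a uniform $b$-tuple from $C_0$. This conclusion is immediate if $m=0$.

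Next let $F'$ be the extended finished tuple. Fix $k$, and let $g$ be an automorphism of the core of block $k$, extended to the whole block as above. The substitution
\[(\pi_k,B_k)\mapsto(\pi_k\circ g,\ g^{-1}B_k)\]
preserves the joint law of $(F,\pi_1,\dots,\pi_k,B_1,\dots,B_k,R_k)$. This follows from $(*)$, the claim and leanness, because $B_1,\dots,B_k$ are independent of one another and of the other listed variables. By Lemma~\ref{lem:merge}(i), the conditional law of $F'$ given these variables depends only on $F$, $R_k$ and the sets $\pi_1(B_1),\dots,\pi_k(B_k)$. The substitution changes none of these. Hence the law of $(F',\pi_1,\dots,\pi_k)$ is invariant under $\pi_k\mapsto\pi_k\circ g$. Stages 2 and 3 do not touch the cores, so $(*)$ holds after stage 4. By induction on the rounds, the selected $t$-tuple is uniform.

It remains to count transpositions. Each block has at least $(q-\ell)^D\ge q^D/2$ positions, so at most $2n/q^D$ blocks take part in any round. Every block either takes part in $\ell\ge q/(4D)$ rounds or is present in the last round. The total cost of stage 1 is therefore at most
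\[Dq^{D-1}U(q)\cdot\frac{2n}{q^D}\left(\frac{4Dt}{bq}+1\right)=\frac{8D^2}{b}\cdot\frac{U(q)}{q^2}\,tn+O(nq).\]
Stages 2 and 3 cost $O(q^D+n/q)$ per round, stage 4 is free, and the final selection costs at most $bn$. As $q^{D+1}\le t\le n$, everything except the main term is $O(tn/q)$ in total.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:tn}]
Choose $r$ so large that $8D^2(D+2)^A/b\le1/2$. Given $t$, put $q=\lfloor t^{1/(D+1)}\rfloor$. There is a $t_0$ such that, for $t\ge t_0$, Theorem~\ref{thm:constr} applies, we have $2\le q<t$ and $\log t\le(D+2)\log q$, and the error term in \eqref{eq:rec} is at most $(\log t)^{-A}$.

Let $C_A=\max\{2,(\log t_0)^A\}$. We prove Theorem~\ref{thm:tn} by induction on $t$. For $t<t_0$ it follows from $U_t(n)\le tn$. For $t\ge t_0$, apply the induction hypothesis to $U(q)=U_q(q)$ in \eqref{eq:rec} to get
\[\frac{U_t(n)}{tn}\le\frac{8D^2}{b}\cdot\frac{C_A(D+2)^A}{(\log t)^A}+\frac1{(\log t)^A}\le\frac{C_A}{(\log t)^A}.\]
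Taking $t=n$ gives Theorem~\ref{thm:main}.
\end{proof}

\section{Lean selectors}\label{sec:lean}

We now prove Theorem~\ref{thm:lean}. We begin with a selector which never picks two siblings, so its profile is wrong already on pairs. Leanness allows one branch to differ from all the others, and we use that branch to compensate for their errors. After this, a significant error remains only on sets which contain two separate copies of the previous obstruction. The size of the smallest obstruction therefore doubles, much as in the recursion defining the Horton--Strahler number of a tree.

The obstructions are as follows. A \emph{$0$-fork} is a pair of leaves with the same parent, and its \emph{halves} are these two leaves. An \emph{$(i+1)$-fork} is the union of two $i$-forks, its \emph{halves}, which have different ancestors at height $4i+3$ and the same ancestor at height $4i+5$. Thus an $i$-fork has $2^{i+1}$ leaves, with a common ancestor at height $4i+1$. A set of leaves is \emph{$i$-bad} if it contains an $i$-fork, and \emph{$i$-good} otherwise.

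The \emph{type} of a set of at most $b$ leaves is its orbit under $G_h(q)$. Every type has a representative in $[b]^h$, so the types form a finite list which does not depend on $q\ge b$. Limits as $q\to\infty$ are taken with the type fixed.

The exceptional branch is supplied by the next lemma, which we prove in Section~\ref{sec:realise}.

\begin{lemma}\label{lem:realise}
Let $i\ge0$ and $h=4i+4$. Let $\alpha,\beta$ be functions of the type of a subset of $[q]^{h-1}$ of size at most $b$, with $(\alpha,\beta)=(0,1)$ on $i$-good sets and $\alpha,\beta>0$ on $i$-bad sets. For each large $q$, let $Z$ be a consistent $G_h(q)$-invariant function on subsets of $[q]^h$. Suppose that
\begin{align*}
Z(X)&\to1&&\text{if $X$ is $i$-good},\\
Z(X)/q&\to\sum_j\alpha(X_j)\prod_{k\ne j}\beta(X_k)&&\text{if $X$ is $i$-bad}.
\end{align*}
Then, for all sufficiently large $q$, there is a selector on $[q]^h$ of length $O(1)$ whose profile is exactly $Z$.
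\end{lemma}

\subsection{Doubling the range of exactness}

Suppose that we have a lean selector on $[q]^h$ with profile $f$, and any selector on $[q]^h$ of length $O(q^h)$ with profile $f^*$. Put independent copies of the first on branches $1,\dots,q-1$ of $[q]^{h+1}$, put the second on branch $q$, and combine them by Lemma~\ref{lem:product}.

The result has length $O(q^h)$ and avoids the core. Its density is invariant under $G_{h+1}(q-1)$, because this group fixes branch $q$ pointwise and maps the other branches to one another by elements of $G_h(q-1)$. So the result is lean. Averaging its density over $G_{h+1}(q)$ shows that its profile is
\begin{equation}\label{eq:up}
X\mapsto\frac1q\sum_{j=1}^qf^*(X_j)\prod_{k\ne j}f(X_k).
\end{equation}
When the two selectors are the same, we call this operation \emph{padding}. The new profile is then $\prod_jf(X_j)$.

\begin{lemma}\label{lem:double}
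For every $i\ge0$ there is a lean selector on $[q]^{4i+3}$ whose profile $f$ satisfies, for $|X|\le b$,
\begin{enumerate}[label=(\alph*)]
\item $f(X)=1$ if $|X|<2^{i+1}$;
\item $f(X)=1+O(q^{-2})$ if $X$ is $i$-good;
\item $f(X)$ tends to a limit in $[0,1)$ if $X$ is $i$-bad.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i=0$, select a uniform $b$-subset of $[q]^2\times\{q\}$ by Lemma~\ref{lem:sweep}. This selector is lean. Its profile vanishes on $0$-bad sets, and equals $(q^3)_a/((q^2)_a\,q^a)$ on $0$-good sets of size $a$. So (a)--(c) hold.

Now let $f$ be the profile for some $i$, and let $\phi=\lim f$. For $Y\subseteq[q]^{4i+4}$ with $|Y|\le b$, define
\[P_Y(\lambda)=\prod_j\bigl(f(Y_j)+\lambda(1-f(Y_j))\bigr),\qquad Z(Y)=P_Y(0)+qP_Y'(1/3).\]
By Lemma~\ref{lem:product}, $Y\mapsto P_Y(\lambda)$ is consistent for every real $\lambda$. Its derivative in $\lambda$ satisfies the same averaging identities and vanishes at $\emptyset$, so $Z$ is consistent. It is clearly invariant under automorphisms. If $Y$ is $i$-good, then (b) gives $Z(Y)=1+O(1/q)$. If $Y$ is $i$-bad, then $Z(Y)/q$ has the limit required in Lemma~\ref{lem:realise}, with $\alpha=1-\phi$ and $\beta=(1+2\phi)/3$. Hence $Z$ is the profile of a selector of length $O(1)$.

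Padding the selector for $f$ gives a lean selector with profile $Y\mapsto P_Y(0)$. Combine this with the selector for $Z$ on branch $q$. By \eqref{eq:up}, we get a lean selector on $[q]^{4i+5}$ with profile
\begin{equation}\label{eq:new}
\widehat f(X)=\prod_jP_{X_j}(0)+\sum_jP_{X_j}'(1/3)\prod_{k\ne j}P_{X_k}(0).
\end{equation}
Call the nonempty intersections of $X$ with subtrees of height $4i+3$ its \emph{pieces}. Then $X$ is $(i+1)$-bad exactly when at least two pieces are $i$-bad. For a fixed type of $X$, the right side of \eqref{eq:new} is a fixed polynomial in the values of $f$ on the pieces.

This polynomial equals $1$ whenever at most one of its arguments differs from $1$: if that argument is $c$, its value is $c+(1-c)$. If $|X|<2^{i+2}$, then at most one piece has size at least $2^{i+1}$, so (a) gives $\widehat f(X)=1$. Similarly, if at most one piece is $i$-bad, then (b) and the boundedness of $f$ give $\widehat f(X)=1+O(q^{-2})$.

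Suppose that at least two pieces are $i$-bad. Each $P_{X_j}$ tends to a polynomial with nonnegative coefficients. The product $Q(\lambda)=\sum_kc_k\lambda^k$ of these limits has degree at least two and satisfies $Q(1)=1$. Since $k3^{1-k}<1$ for $k\ge2$, equation \eqref{eq:new} gives
\[0\le\lim\widehat f(X)\le Q(0)+Q'(1/3)=c_0+\sum_{k\ge1}k3^{1-k}c_k<1.\]

Thus $\widehat f$ satisfies (a)--(c) with $i+1$ in place of $i$. Finally, pad twice to reach height $4i+7$. The resulting profile is the product of the values of $\widehat f$ on the subtrees of height $4i+5$. A set is $(i+1)$-bad exactly when its part in one of these subtrees is, so all three properties persist.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lean}]
Apply Lemma~\ref{lem:double}(a) with $i=r$.
\end{proof}

\subsection{Exponents and moments}

The selector in Lemma~\ref{lem:realise} will contain fixed copies of every type, whose leaves are picked independently with small probabilities. We need two auxiliary results. The first chooses the orders of magnitude of these probabilities so that partly picked copies are negligible.

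For $T\subseteq[q]^{h-1}$, let $v(T)$ be the number of vertices on the paths from the root to the leaves in $T$, including their ends. Thus $v(\emptyset)=0$, and $v(T)=h$ for a singleton. For a real function $y$ on leaves, put $y(T)=\sum_{u\in T}y(u)$.

\begin{lemma}\label{lem:exponents}
Let $h=4i+4$, and let $V\subseteq[q]^{h-1}$ have at least two elements.
\begin{enumerate}[label=(\roman*)]
\item There is a function $y$ on $V$ such that $y(V)=v(V)$, and $y(T)<v(T)$ whenever $\emptyset\ne T\subsetneq V$.
\item Suppose that $V$ contains an $i$-fork $W$, and let $u_1\in W$. There is a function $y$ on $V$ such that $y(V)=v(V)+1$ and, whenever $\emptyset\ne T\subsetneq V$,
\[y(T)<\begin{cases}v(T)+1&\text{if }W\subseteq T,\\ v(T)&\text{otherwise.}\end{cases}\]
\end{enumerate}
In both cases $y(u)<h$ for every $u\in V$.
\end{lemma}

\begin{proof}
Give one unit of mass to each vertex counted by $v(V)$, and let it distribute that unit among the leaves of $V$ below it, each receiving a positive amount. (A leaf keeps its own unit.) The total received by $T$ is $v(T)-L(T)$, where $L(T)$ is the mass sent outside $T$ by the vertices counted by $v(T)$. We have $L(V)=0$, and the root ensures that $L(T)>0$ for $\emptyset\ne T\subsetneq V$. Taking $y(u)$ to be the mass received by $u$ proves (i).

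For (ii), require each vertex with leaves of $W$ below it to divide $3/4$ of its unit equally among those leaves, and the other $1/4$ equally among all leaves of $V$ below it. Give $u_1$ one extra unit. Now $y(T)=v(T)-L(T)+\mathbf 1_{u_1\in T}$, so it suffices to show that $L(T)>1$ when $T$ meets $W$ but does not contain it.

Among the forks arising from $W$ by repeated halving, including $W$ itself, take a smallest one $W'$ which meets both $T$ and its complement. One half of $W'$ lies in $T$ and the other is disjoint from $T$. If $W'$ is a $j$-fork, then the leaves of $W$ below each of its ancestors at heights $4j+1$, $4j+2$ and $4j+3$ are exactly those of $W'$. Each of these three vertices sends at least $3/8$ outside $T$, so $L(T)\ge9/8$.

The last assertion is the case $|T|=1$.
\end{proof}

The second result provides enough free parameters to turn an asymptotic solution into an exact one. Let
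\[\mathcal A_N=\RR[x_1,\dots,x_N]/(x_1^2,\dots,x_N^2),\]
and let $I\colon\mathcal A_N\to\RR$ be the linear map which sends every squarefree monomial, including $1$, to $1$. Note that $I(PQ)=I(P)I(Q)$ if $P$ and $Q$ involve disjoint sets of variables. Given positive integers $d_1,\dots,d_k$, a \emph{system} is a list $\delta=(\delta_1,\dots,\delta_k)$ in which $\delta_s\in\mathcal A_N$ is homogeneous of degree $d_s$. For $\mm\in\mathbb Z_{\ge0}^k$, write $\delta^\mm=\prod_s\delta_s^{m_s}$ and $|\mm|=\sum_sm_s$.

\begin{lemma}\label{lem:moments}
Let $\cJ\subseteq\mathbb Z_{\ge0}^k\setminus\{0\}$ be finite, with $\cJ\cup\{0\}$ closed downwards. Suppose that $m_s\le1$ whenever $\mm\in\cJ$ and $d_s=1$. For every sufficiently large $N$, there are systems in $\mathcal A_N$ with arbitrarily small coefficients at which the map
\[\delta\mapsto\bigl(I(\delta^\mm)\bigr)_{\mm\in\cJ}\]
vanishes and has surjective derivative.
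\end{lemma}

\begin{proof}
One such system for one $N$ is enough, since both properties survive adding unused variables and multiplying $\delta$ by a nonzero scalar.

We make the standard passage from moments to cumulants. Let $K_\mm(\delta)$ be the coefficient of $z^\mm$ in the formal power series $\log I(e^{z\cdot\delta})$, where $z\cdot\delta=\sum_sz_s\delta_s$, and put $K=(K_\mm)_{\mm\in\cJ}$. The vector $K(\delta)$ is obtained from $(I(\delta^\mm))_{\mm\in\cJ}$ by an invertible triangular polynomial map which fixes $0$. So it suffices to find a zero of $K$ which is \emph{regular}, meaning that the derivative of $K$ there is surjective. The advantage of $K$ is that $K(\delta+\delta')=K(\delta)+K(\delta')$ for systems on disjoint sets of variables. We call $\delta+\delta'$ a \emph{disjoint sum}, and allow $N$ to vary.

We first show that each $K_\mm$ takes both signs. Put $\zeta=\sum_sz_s$ and $\mu=(x_5+\dots+x_N)/(N-4)$, so that $I(\mu^a)\to1$ as $N\to\infty$ for every fixed $a$. Suppose that $m_s=1$ for some $s$. The system $(x_1\mu^{d_1-1},\dots,x_1\mu^{d_k-1})$ has $I(e^{z\cdot\delta})\to1+\zeta$, so $K_\mm\ne0$ for large $N$. Negating $\delta_s$ reverses its sign.

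Otherwise, $d_s\ge2$ whenever $m_s>0$. Let $\delta_s=Q\mu^{d_s-2}$ for these $s$, where
\[Q=x_1x_2+x_3x_4-(2+2\cos\theta)x_2x_3,\]
and set $\delta_s$ and $z_s$ to zero for all other $s$. As $Q^2=2x_1x_2x_3x_4$ and $Q^3=0$, we have, coefficient by coefficient,
\[\log I(e^{z\cdot\delta})\to\log(1-2\zeta\cos\theta+\zeta^2)=-\sum_{a\ge1}\frac{2\cos(a\theta)}a\,\zeta^a.\]
For large $N$, the choices $\theta=0$ and $\theta=\pi/|\mm|$ give opposite signs to $K_\mm$.

Next, no nonzero linear functional $\Lambda$ is nonnegative on all values of $K$. To see this, choose rationally independent positive reals $e_1,\dots,e_k$, and let $\mm$ maximise $\sum_se_sm_s$ subject to $\Lambda_\mm\ne0$. Take a system with $\Lambda_\mm K_\mm<0$ and multiply each $\delta_s$ by $\rho^{e_s}$. As $\rho\to\infty$, the term indexed by $\mm$ dominates $\Lambda(K)$, which becomes negative.

It follows that the convex cone generated by the values of $K$ is all of $\RR^\cJ$. It also follows that the images of the derivatives of $K$ span $\RR^\cJ$: otherwise, for some $\Lambda\ne0$, the function $\Lambda(K)$ would be constant for each $N$, and hence zero. A disjoint sum of finitely many systems is therefore regular.

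For fixed $N$, the regular systems form an open set on which $K$ is an open map. Nonnegative rational combinations of values of $K$ are dense in $\RR^\cJ$, so there is a regular $\delta$ for which $-K(\delta)$ is such a combination. Clear denominators and take the corresponding disjoint sum. This is a zero of $K$, and it is regular because one of its summands is.
\end{proof}

\subsection{The exceptional branch}\label{sec:realise}

\begin{proof}[Proof of Lemma~\ref{lem:realise}]
We write good and bad for $i$-good and $i$-bad. We define a family of selectors, compute the limits of their profiles, and then choose the parameters.

\medskip\noindent\emph{The selectors.}
Introduce one \emph{plain species} for each type of subset of $[q]^{h-1}$ of size between $2$ and $b$. Introduce also one \emph{marked species} for each such type which is bad. For each species $s$, fix an ordered representative $V_s=(u_1,\dots,u_{k_s})$ of its type, and let $\aut(s)$ be the number of permutations of $V_s$ induced by tree automorphisms. If $s$ is plain, take $y_s$ from Lemma~\ref{lem:exponents}(i). If $s$ is marked, fix an $i$-fork $W_s\subseteq V_s$, order $V_s$ so that $u_1\in W_s$, and take $y_s$ from Lemma~\ref{lem:exponents}(ii). None of these choices depends on $q$.

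We use \emph{labels} $0,1,\dots,N$, where $N\ge b$ is a constant to be chosen. A \emph{copy} is a pair $(s,\ba)$, where $\ba=(a_1,\dots,a_{k_s})$ is a tuple of labels, and $a_1=0$ if $s$ is marked. Each copy has a weight $w_s(\ba)>0$. We put $w_s(\ba)=0$ if $s$ is marked and $a_1\ne0$.

For large $q$ we may give every copy its own branch of $[q]^h$, in which we place $V_s$. We also give every label its own further branch, in which we fix a \emph{home} leaf. Each label now independently picks one leaf. For every copy $(s,\ba)$ and every $l$, the label $a_l$ picks the leaf $u_l$ of that copy with probability
\[\frac{w_s(\ba)}{\aut(s)}\,q^{y_s(u_1)-h}\quad\text{if }l=1,\qquad\qquad q^{y_s(u_l)-h}\quad\text{if }l>1.\]
These probabilities tend to zero. With the remaining probability $1-o(1)$, a label picks its home leaf. Finally, choose a uniform $b$-tuple of labels and output their picks. Different labels pick from disjoint sets of bounded size, so Lemma~\ref{lem:sweep} implements all of this by a selector of length $O(1)$. Let $f_w$ be its profile.

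\medskip\noindent\emph{The limiting profile.}
Let $\cJ$ be the set of nonempty multisets $\mm=(m_s)$ of species with $\sum_sm_sk_s\le b$ and at most one marked member, counted with multiplicity. For $\mm\in\cJ$ with members $s_1,\dots,s_p$, define
\[M_\mm(w)=\mathbb E\prod_{l=1}^pw_{s_l}(\ba_l),\]
where $\ba_1,\dots,\ba_p$ are uniformly random pairwise disjoint tuples of labels of the appropriate lengths.

Exactly one type of $b$-subset of $[q]^h$ has all its leaves in different branches. Let $\mathcal X$ contain one representative of every other type. For $X\in\mathcal X$, let $\mm(X)$ be the multiset of plain species of the parts $X_j$ with $|X_j|\ge2$. If $X_j$ is bad, let $\mm(X,j)$ be obtained from $\mm(X)$ by marking the member corresponding to $X_j$. Set
\[\Phi_X(w)=\begin{cases}M_{\mm(X)}(w)&\text{if $X$ is good},\\ \sum_{j:\,X_j\text{ bad}}M_{\mm(X,j)}(w)&\text{if $X$ is bad}.\end{cases}\]
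Put $\varepsilon(X)=0$ for good $X$ and $\varepsilon(X)=1$ for bad $X$. We claim that
\begin{equation}\label{eq:limit}
q^{-\varepsilon(X)}f_w(X)\to\Phi_X(w),
\end{equation}
uniformly on compact sets of positive weights.

Fix an ordering of $X$. Our selector outputs its leaves in uniformly random order. So $f_w(X)$ is the probability that its tuple lies in the orbit of the tuple $X$, divided by the same probability for a uniform tuple. The latter is
\[(1+o(1))\,q^{\sum_jv(X_j)-hb},\]
since each non-root vertex on the paths to $X$ has $q-O(1)$ possible images once the images of the earlier vertices are fixed.

An \emph{outcome} specifies the $b$-tuple of chosen labels and their picks. There are boundedly many outcomes. Consider one whose tuple lies in the orbit of $X$. For each copy $c$ which it meets, let $T_c$ be the set of leaves output from $c$, and let $y_c$ be the function belonging to the species of $c$. A home leaf is alone in its branch, and singletons have $v=h$. The contribution of this outcome to $f_w(X)$ therefore has order $q^E$, where
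\[E=\sum_c\bigl(y_c(T_c)-v(T_c)\bigr).\]
Call $c$ \emph{full} if $T_c$ consists of all its leaves. We apply Lemma~\ref{lem:exponents} to each term.
\begin{itemize}
\item If $X$ is good, then no $T_c$ contains an $i$-fork. Hence $E\le0$, with equality exactly when every copy met is plain and full.
\item If $X$ is bad, then a term can be positive only if $c$ is marked and its leaf $u_1$ is output. That leaf must be picked by label $0$, so this happens for at most one copy. Hence $E\le1$, with equality exactly when every copy met is full and exactly one of them is marked.
\end{itemize}

It remains to add up the outcomes with $E=\varepsilon(X)$. Regard the chosen tuple of labels as a uniformly random injection $\iota$ from $X$ to the labels. In such an outcome, the singleton parts of $X$ correspond to home leaves and the larger parts to full copies. Fix $\iota$ and, if $X$ is bad, fix which bad part is marked. This determines the species $s_j$ of each larger part $X_j$. The outcomes then correspond bijectively to the choices, for each such $j$, of a bijection $\psi_j\colon V_{s_j}\to X_j$ induced by a tree automorphism; the copy used for $X_j$ is $(s_j,\iota\circ\psi_j)$. Given $\iota$, each choice contributes
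\[(1+o(1))\,q^{\varepsilon(X)}\prod_j\frac{w_{s_j}(\iota\circ\psi_j)}{\aut(s_j)}.\]
Here choices which name a nonexistent marked copy have weight zero and are discarded. There are $\prod_j\aut(s_j)$ choices, and for each of them the tuples $\iota\circ\psi_j$ are uniformly random disjoint tuples of labels. Averaging over $\iota$, and summing over the marked part when $X$ is bad, proves \eqref{eq:limit}.

\medskip\noindent\emph{Choosing the weights.}
Put $d_s=k_s$ for plain $s$ and $d_s=k_s-1$ for marked $s$. Only marked species can have $d_s=1$, so Lemma~\ref{lem:moments} applies to $\cJ$. Fix a suitable $N\ge b$. For a system $\delta$, let $\delta_s(\ba)$ be the coefficient of $\prod_{a\in\ba}x_a$ in $\delta_s$, taken to be zero if $\ba$ contains label $0$. Parametrise the weights by
\begin{align*}
w_s(\ba)&=\beta(V_s)+\delta_s(\ba)&&\text{if $s$ is plain},\\
w_s(0,\ba)&=(N+1)\bigl(\alpha(V_s)+\delta_s(\ba)\bigr)&&\text{if $s$ is marked}.
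\end{align*}
They are positive when the coefficients of $\delta$ are small.

Expand the product defining $M_\mm$. Once disjoint tuples have been assigned to the factors which contribute a $\delta_s$, the number of ways to assign tuples to the other factors does not depend on that assignment. Hence
\begin{equation}\label{eq:tri}
M_\mm=\prod_{s\text{ plain}}\beta(V_s)^{m_s}\prod_{s\text{ marked}}\alpha(V_s)^{m_s}+\sum_{0\ne\mm'\le\mm}c_{\mm,\mm'}\,I(\delta^{\mm'})
\end{equation}
for constants $c_{\mm,\mm'}$ with $c_{\mm,\mm}>0$. In the constant term, the factor $N+1$ has cancelled the probability that a marked tuple starts with $0$.

Regard $\Phi=(\Phi_X)_{X\in\mathcal X}$ as a function of $\delta$, and let $\delta^0$ be a system from Lemma~\ref{lem:moments} which is small enough to give positive weights. By \eqref{eq:tri} and the hypotheses on $Z$, the vector
\[\xi_q=\bigl(q^{-\varepsilon(X)}Z(X)\bigr)_{X\in\mathcal X}\]
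tends to $\Phi(\delta^0)$. As \eqref{eq:tri} is triangular, the map $\delta\mapsto(M_\mm)_{\mm\in\cJ}$ has surjective derivative at $\delta^0$. The multiset $\mm(X)$ determines the type of the $b$-set $X$, so different coordinates of $\Phi$ are positive combinations of disjoint nonempty collections of the $M_\mm$. Thus $\Phi$ also has surjective derivative at $\delta^0$.

By the implicit function theorem, $\Phi$ has a continuous right inverse $\sigma$ on a closed ball $\mathcal B$ of positive radius centred at $\Phi(\delta^0)$, with all systems in $\sigma(\mathcal B)$ giving positive weights. Let $\Phi^{(q)}(\delta)$ be the vector of left sides of \eqref{eq:limit}. It is continuous in $\delta$, and $\Phi^{(q)}(\sigma(\xi))\to\xi$ uniformly on $\mathcal B$. For large $q$, the continuous map
\[\xi\mapsto\xi_q+\xi-\Phi^{(q)}(\sigma(\xi))\]
therefore sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point $\xi$, and the weights given by $\sigma(\xi)$ satisfy $f_w(X)=Z(X)$ for every $X\in\mathcal X$.

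Both $f_w$ and $Z$ are invariant and have mean $1$ on $b$-sets, so they also agree on the one remaining type. Since both are consistent, they are equal.
\end{proof}

\section{Open problems}\label{sec:open}

The recurrence \eqref{eq:rec} gains a large constant factor each time the number of points is raised to a fixed power. It does not give a polynomial saving, and the gap to the lower bound $\Omega(n\log n)$ remains wide.

\begin{problem}
Is there a constant $c>0$ such that $U(n)=O(n^{2-c})$?
\end{problem}

We have not estimated how large $q$ must be in Theorem~\ref{thm:lean}, and the exceptional branch uses a separate copy for every labelled type. An explicit and more economical replacement for Lemma~\ref{lem:realise} might allow $b$ to grow quickly with $n$.

\begin{problem}
Does Theorem~\ref{thm:lean} hold with both the threshold for $q$ and the implied constant in the length bounded by a polynomial in $b$?
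\end{problem}

\end{document}
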